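# Non-Markovian Quantum Control via Sample-Optimal Learning of the Spin-Boson Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Model-based quantum control fits a model of the environment to measurements and then optimizes a policy on that model. For non-Markovian environments, it is unclear how many measurements make the model reliable for policies that were never tried. We determine this number for a qubit coupled to a stationary Gaussian bath and measured at every time step. If the bath memory lasts $\ell\le n$ steps, then

$$\Theta\big(n^2\ell\,\varepsilon^{-2}\log(\ell/\delta)\big)$$

measurements are necessary and sufficient to predict every $n$-step policy within $\varepsilon$, with probability $1-\delta$. The upper bound uses one trajectory and a polynomial-time estimator that removes measurement back-action to all orders. It does not depend on the dimension of the bath. With bath resets, it covers any spectral density, temperature and coupling strength with finite noise variance, once the time step is short enough. The lower bound holds for adaptive protocols. Up to the logarithm, it also holds for finding one near-optimal decoupling sequence.

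## 1 Introduction

A policy trained on a learned model can exploit the errors of that model. A useful guarantee must therefore hold for all policies at once. This is difficult when the environment has memory, because unrestricted process tomography grows exponentially with the number of time steps [1].

Luchnikov et al. [2] proposed fitting a finite effective reservoir to a single sequence of projective measurements by maximum likelihood. Neema, Jha and Sahai [3] combined this fit with an actor-critic controller for a qubit coupled to one oscillator, truncated to five levels. Their evidence is numerical, and their controller deteriorates as the coupling grows. They give no bound on the model error or on the suboptimality of the policy.

Two recent works give rigorous guarantees in related settings. Lumbreras et al. [4] prove $\tilde O(\sqrt K)$ regret over $K$ episodes for an environment with a finite quantum memory. Their bound grows polynomially with the memory dimension and requires a linear map that recovers the memory from outcome statistics. It does not cover an oscillator bath. Montañà-López et al. [5] learn Gaussian noise in many-qubit systems. They estimate the first $m$ derivatives of the memory kernel at time zero with $e^{O(m^2\log m)}\varepsilon^{-2}$ samples, up to logarithms. This does not control long-time predictions for a general kernel.

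Our measurement scheme comes from noise spectroscopy. Young and Whaley [6] and Fink and Bluhm [7] extracted classical noise correlations from repeated Ramsey measurements. Wudarski et al. [8] computed the outcome correlators for classical Gaussian noise. For quantum baths, Wang et al. [9] showed how the choice of preparation and measurement selects commutators or anticommutators, to leading order in the step length. Jin et al. [10] use repeated weak measurements to sample the correlation function approximately. Wang and Paz-Silva [11] give a non-perturbative scheme based on pulse sequences.

To our knowledge, none of these works determines the number of measurements needed for control. We prove matching upper and lower bounds on this number. The upper bound rests on a stable inversion of the back-action and a fourth-moment estimate for the measurement record. The lower bound applies to the type of dataset used in [2, 3], whatever reservoir dimension or fitting method is chosen.

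Section 2 defines the model and bounds the effect of model errors. Section 3 constructs the estimator and proves the upper bound. Section 4 derives guarantees for the controller. Section 5 proves the lower bounds and discusses the scope of the results. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

## 2 Model of Open Quantum System

We consider the spin-boson Hamiltonian

$$H=\tfrac12\omega_q\sigma_z+H_c(t)+\sum_k\omega_k a_k^\dagger a_k+\sigma_z\otimes X,\qquad X=\sum_k\lambda_k(a_k+a_k^\dagger).$$

The bath starts in a thermal state, or any stationary centered Gaussian state, uncorrelated with the qubit. Write $\mathcal C(t)=\langle X(t)X(0)\rangle$ and $\lambda^2=\mathcal C(0)<\infty$. Both $\mathcal C$ and $\omega_q$ are unknown. The model in [3] is the case of one mode.

Divide the horizon $T$ into $n$ steps of length $\Delta t$. Until Section 4, controls act instantaneously between steps. In the interaction picture of the bath, step $j$ is, up to a global phase,

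$$U_j=e^{-i\sigma_z\otimes B_j/2},\qquad B_j=\omega_q\Delta t+2\int_{(j-1)\Delta t}^{j\Delta t}X(t)\,dt .$$

This is exact, because the commutators of $X(t)$ are scalars and $\sigma_z^2=I$.

The $B_j$ have means $\mu_j$ and covariance

$$\Gamma_{jk}=\langle(B_j-\mu_j)(B_k-\mu_k)\rangle=R_{jk}+iK_{jk}.$$

A *Gaussian model* is any real vector $\mu$ together with a positive semidefinite matrix $\Gamma$. Every such model is physical. If $\Gamma=WW^\dagger$, it is realized by $B_j=\mu_j+\sum_p(W_{jp}a_p+\bar W_{jp}a_p^\dagger)$ in the vacuum.

For the true bath, all $\mu_j$ equal one number $\mu$, and

$$\Gamma_{k+l,k}=\gamma_l=r_l+i\alpha_l .$$

Direct integration gives

$$\sum_{l\ge0}|\gamma_l|\le 8\Delta t\int_0^\infty|\mathcal C(t)|\,dt,\qquad \sum_{l=0}^{4n-1}|\gamma_l|\le\frac{16\lambda^2T^2}{n}.\tag{1}$$

We will require one of these sums to be at most 1. This restricts the time step. It does not restrict $\lambda T$.

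A *policy* applies arbitrary quantum operations to the qubit and an ancilla before, between and after the steps. It may include measurements and feedback. Its *value* $V$ is the expectation of a final observable $0\le O\le I$ on the qubit and ancilla. Examples are the overlap with a target state and a normalized cumulative reward.

A model is *$\varepsilon$-accurate* if it predicts the value of every $n$-step policy within $\varepsilon$. Equivalently, it is within $2\varepsilon$ of the true process in the strategy norm [12].

Let $s,s'\in\{\pm1\}^n$ be the forward and backward histories of $\sigma_z$. Put $d=(s-s')/2$ and $m=(s+s')/2$. The bath multiplies the contribution of $(s,s')$ by the Feynman–Vernon functional [13]

$$F(s,s')=\exp\Big(-i\mu\cdot d-\tfrac12d^{\mathsf T}Rd-i\sum_{j>k}K_{jk}d_jm_k\Big).\tag{2}$$

This follows from $[B_j,B_k]=2iK_{jk}$, the Baker–Campbell–Hausdorff formula and the Gaussian characteristic function. Only $\mu$ modulo $2\pi$ matters.

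Mascherpa et al. [14] and Huang et al. [15] bound the change in an observable by $\|O\|(e^{\epsilon_1t}-1)$, where $\epsilon_1$ is the $L^1$ error of the correlation function. For the optimal rate we need an operator-norm version. We obtain it by the familiar method of interpolating between Gaussian covariances.

**Lemma 1.** *Let $(\mu,\Gamma)$ and $(\mu',\Gamma')$ be Gaussian models on $n$ steps. Let $E$ be the lower triangular part of $\Gamma'-\Gamma$, with its diagonal halved. For every policy,*

$$|V'-V|\le\tfrac12\|\mu'-\mu\|_1+\tfrac n2\|E\|.$$

*If $\mu'=\mu$ and the policy discards and replaces the qubit immediately after every step outside a set $J$, then*

$$|V'-V|\le\tfrac12\sum_{j\in J}\sum_k|E_{jk}|.$$

*Proof.* Interpolate linearly between the two models. Each intermediate model is physical, so realize it in the vacuum and dilate the policy to unitaries. By (2), the derivative of $\log F$ along the interpolation is

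$$-\frac i2\sum_j(\mu'_j-\mu_j)(s_j-s'_j)-\frac14\sum_{j\ge k}(s_j-s'_j)(E_{jk}s_k-\bar E_{jk}s'_k).$$

Let $Z_j$ be the Heisenberg operator of $\sigma_z$ at step $j$, and evolve $O$ in the same picture. A factor $s_j$ inserts $Z_j$ on the ket in time order, and $s'_j$ inserts it on the bra. Hence

$$\dot V=-\frac i2\sum_j(\mu'_j-\mu_j)\langle[O,Z_j]\rangle-\frac12\operatorname{Re}\sum_{j\ge k}E_{jk}\langle[O,Z_j]Z_k\rangle .$$

Since $\|O-I/2\|\le1/2$, we have $\|[O,Z_j]\|\le1$. Thus $\langle[O,Z_j]Z_k\rangle=\langle f_j|f'_k\rangle$ for vectors $f_j,f'_k$ of norm at most 1. The double sum is therefore at most $n\|E\|$ in modulus.

If the qubit of step $j$ is discarded, then $[O,Z_j]=0$. Integrating $\dot V$ proves both claims. ∎

## 3 Learning Open Quantum Dynamics

### 3.1 The measurement record

At each step $j$, the protocol does the following.

1. Draw a uniform sign $v_j$ and prepare the Bloch vector $(1,0,v_j)/\sqrt2$.
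2. Let the qubit evolve for one step.
3. Measure $\sigma_x$ or $\sigma_y$ with equal probability, obtaining $b_j=\pm1$.

Each preparation takes one rotation after the previous measurement. Record $z_j=\sqrt2v_j$. Also record $u_j=2\sqrt2\,b_j$ after a $\sigma_x$ measurement, or $u_j=-2\sqrt2\,i\,b_j$ after a $\sigma_y$ measurement.

We first study a *segment* of $4\ell$ steps that starts with a fresh bath. Assume

$$\sum_{l=0}^{4\ell-1}|\gamma_l|\le1.\tag{3}$$

We may regard each step as acting on its own qubit. In an expectation, the factors select terms of (2) as follows:

- A factor $u_j$ selects $d_j=1$, and $\bar u_j$ selects $d_j=-1$. In both cases $m_j=0$ and the weight is 1.
- A factor $z_k$ selects $d_k=0$ and $m_k=\pm1$, with weights $\pm\frac12$.
- A step with no factor has $d_k=0$ and $m_k=\pm1$, with weights $\frac12$.

Let $d\in\{0,\pm1\}^{4\ell}$ have support $D$, and let $D'$ be disjoint from $D$. Write $u^{[1]}=u$, $u^{[-1]}=\bar u$ and $\theta_k=\sum_{j>k}d_j\alpha_{j-k}$. Summing over $m$ gives

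$$\mathbb E\Big[\prod_{j\in D}u_j^{[d_j]}\prod_{k\in D'}z_k\Big]=e^{-i\mu\sum_jd_j-\frac12d^{\mathsf T}Rd}\prod_{k\notin D\cup D'}\cos\theta_k\prod_{k\in D'}(-i\sin\theta_k).\tag{4}$$

The cosines describe the back-action of earlier steps. By (3), $|\theta_k|\le1$.

Put $t_l=\tan\alpha_l$. Three cases of (4) are

$$a_j:=\mathbb Eu_j=e^{-i\mu-r_0/2}\prod_{p=1}^{j-1}\cos\alpha_p,\qquad \mathbb E[u_jz_{j-q}]=-ia_jt_q,\tag{5}$$

$$\mathbb E[u_{k+l}\bar u_k]=a_{k+l}\bar a_k\,e^{r_l+\psi_{lk}},\qquad \psi_{lk}=\tfrac12\log(1+t_l^2)+\sum_{p=1}^{k-1}\log(1+t_{l+p}t_p).\tag{6}$$

Here $q,l\ge1$. For (6) we used $\cos(x-y)=\cos x\cos y\,(1+\tan x\tan y)$. Condition (3) implies

$$|a_j|\ge e^{-1/2}\cos1,\qquad \|t\|_1\le\tan1,\qquad |t_{l+p}t_p|\le\tan^2\tfrac12<\tfrac13,\qquad \sum_l\max_k|\psi_{lk}|\le C.\tag{7}$$

### 3.2 Fluctuations of the record

The next lemma lets us use all pairs of outcomes in a segment at once. Its proof is a finite Mayer cluster expansion.

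**Lemma 2.** *Assume (3). Let each of $w^1,\dots,w^4$ be one of the sequences $(u_j-a_j)$, $(\bar u_j-\bar a_j)$ and $(z_j)$. Then*

$$\sum_{j_1,\dots,j_4}\big|\mathbb E[w^1_{j_1}w^2_{j_2}w^3_{j_3}w^4_{j_4}]\big|\le C\ell^2 .$$

*Proof.* First consider a set $J$ of two, three or four distinct positions. Each position carries one of the variables $u_j$, $\bar u_j$ or $1+z_j$. Set $d_j=1,-1,0$ in these three cases.

For $A\subseteq J$, equation (4) gives the expectation of the product over $A$ as $e^{G(A)}$, where

$$G(A)=-i\mu\sum_{j\in A}d_j-\frac12\sum_{j,j'\in A}d_jd_{j'}r_{|j-j'|}+\sum_kH_{k,A}\Big(\sum_{j\in A,\ j>k}d_j\alpha_{j-k}\Big).$$

If $k\notin A$, then $H_{k,A}=\log\cos$. If $k\in A$, then $H_{k,A}(\theta)=-i\theta$ when $k$ carries $1+z_k$, and $H_{k,A}=0$ otherwise. These functions have bounded derivatives up to order four on $[-1,1]$.

Define $\Phi_S=\sum_{A\subseteq S}(-1)^{|S\setminus A|}G(A)$, so that $G(A)=\sum_{S\subseteq A}\Phi_S$. For $|S|\ge2$, the $k$th term contributes one or two mixed finite differences in the variables $d_j\alpha_{j-k}$, $j\in S\setminus\{k\}$.

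Set $\tilde\alpha_0=1$, $\tilde\alpha_l=|\alpha_l|$ for $0<l<4\ell$, and $\tilde\alpha_l=0$ otherwise. The mean value theorem gives

$$|\Phi_S|\le\varphi(S):=C\sum_k\prod_{j\in S}\tilde\alpha_{j-k}+\begin{cases}|r_{|j-j'|}|&\text{if }S=\{j,j'\},\\0&\text{if }|S|>2.\end{cases}$$

By (3), the sum of $\varphi(S)$ over all positions in $S$ but one is at most $C$.

Now center the variables, and write $e^{\Phi_S}=1+(e^{\Phi_S}-1)$ for $|S|\ge2$. Inclusion–exclusion shows that the centered moment on $J$ equals

$$\prod_{j\in J}e^{G(\{j\})}\ \sum_{\mathcal S}\ \prod_{S\in\mathcal S}(e^{\Phi_S}-1).$$

The sum runs over families $\mathcal S$ of subsets of size at least two whose union is $J$. The prefactor has modulus at most 1, and $|e^{\Phi_S}-1|\le C\varphi(S)$.

Fix the pattern of a family and sum over positions. Order the sets in each connected component so that every set after the first meets an earlier one. Summing in reverse order costs $C$ for each later set and $C\ell$ for the first. There are at most $\lfloor|J|/2\rfloor$ components. The absolute centered moments therefore sum to $O(\ell)$ for $|J|=2,3$, and to $O(\ell^2)$ for $|J|=4$.

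It remains to treat repeated positions. There are $O(\ell^2)$ quadruples with at most two distinct positions, and each moment is bounded.

Suppose there are three distinct positions and $j$ is repeated. We have $|u_j|^2=8$ and $z_j^2=2$. The variables $u_j^2,\bar u_j^2,u_jz_j,\bar u_jz_j$ have zero expectation against any product of variables at other positions. Indeed, $u_j^2=\pm8$ records only the random measurement basis, and the prepared coherence does not depend on $v_j$.

The two factors at $j$ can thus be replaced by a bounded linear combination of $1$, $u_j-a_j$, $\bar u_j-\bar a_j$ and $z_j$. The bounds for $|J|=2,3$ give a total of $O(\ell\cdot\ell+\ell)$. ∎

### 3.3 The estimator

For a finite sequence $x=(x_l)_{l\ge1}$, define

$$\|x\|_*=\max_I\sup_\omega\Big|\sum_{l\in I}x_le^{il\omega}\Big|,$$

where $I$ ranges over intervals. Then $\|x\|_\infty\le\|x\|_*\le\|x\|_1$.

**Proposition 3.** *Assume (3), $0<\eta\le c/\ell$ and $0<\delta\le1/4$. From $O(\eta^{-2}\log(\ell/\delta))$ independent segments, one can compute in polynomial time estimates that satisfy*

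$$|\hat\mu-\mu|+|\hat r_0-r_0|+\|(\hat\gamma_l-\gamma_l)_{l=1}^{\ell}\|_*\le C\eta$$

*with probability at least $1-\delta/2$. The first error is taken modulo $2\pi$. The first $\ell$ outcomes of each segment are not used.*

*Proof.* Take two batches of $N=\lceil C\eta^{-2}\log(\ell/\delta)\rceil$ segments.

**Step 1: means.** Average $u_j$ over the first batch to obtain $\hat a_j$, for $\ell<j\le4\ell$. By Hoeffding's inequality, all errors are at most $\eta$ with probability at least $1-\delta/4$. Condition on such a first batch.

**Step 2: correlations.** In each segment of the second batch, put $g_j=u_j/\hat a_j-1$ and compute

$$S_q=\frac i\ell\sum_{j=3\ell+1}^{4\ell}g_jz_{j-q}\quad(1\le q\le3\ell),\qquad S'_l=\frac1\ell\sum_{k=\ell+1}^{2\ell}g_{k+l}\bar g_k\quad(1\le l\le\ell).$$

Define

$$\Psi_l=\frac1\ell\sum_{k=\ell+1}^{2\ell}e^{\psi_{lk}}-1,\qquad \chi_l=e^{r_l}(1+\Psi_l)-1 .$$

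By (5) and (6),

$$\mathbb ES_q=t_q(1+O(\eta)),\qquad \mathbb ES'_l=\chi_l+O\big(\eta\max_k|e^{r_l+\psi_{lk}}-1|+\eta^2\big).$$

By (3), (7) and $\ell\eta\le1$, both bias sequences have $\|\cdot\|_1\le C\eta$.

For every interval $I$ and frequency $\omega$, the statistics $\sum_{q\in I}S_qe^{iq\omega}$ and $\sum_{l\in I}S'_le^{il\omega}$ have second moment at most $C$. To see this, write $g_j=(u_j-a_j)/\hat a_j+O(\eta)$. The $O(\eta)$ terms contribute at most $C\ell\eta\le C$ for every record. What remains is a quadratic form in centered variables with coefficients $O(1/\ell)$, to which Lemma 2 applies.

Estimate the real and imaginary parts of these statistics by the median of means [16]. For $N$ independent samples of variance at most $C$, its error is at most $C\sqrt{\log(1/\delta')/N}$ with probability $1-\delta'$. Use all intervals and $20\ell$ equally spaced frequencies. There are $O(\ell^3)$ statistics, so all errors are at most $C\eta$ with probability at least $1-\delta/4$.

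Choose real sequences $\hat t$ and $\hat\chi$ whose Fourier sums minimize the largest discrepancy from these real and imaginary estimates. These are linear programs, and the true sequences have discrepancy at most $C\eta$. By Bernstein's derivative inequality, a trigonometric polynomial of degree at most $3\ell$ is bounded by twice its maximum on the grid. Hence

$$\|\hat t-t\|_*+\|\hat\chi-\chi\|_*\le C\eta .$$

In particular, $\|\hat t\|_1\le C$ and $|\hat t_{l+p}\hat t_p|\le1/2$.

**Step 3: removing the back-action.** Compute $\hat\psi$ and $\hat\Psi$ by substituting $\hat t$ for $t$. Set

$$\hat\alpha_l=\arctan\hat t_l,\qquad \hat r_l=\log(1+\hat\chi_l)-\log(1+\hat\Psi_l),$$

$$\hat\mu=-\arg\hat a_{\ell+1},\qquad \hat r_0=-2\log|\hat a_{\ell+1}|-\sum_{p=1}^{\ell}\log(1+\hat t_p^2).$$

These formulas return the true parameters when their inputs are exact.

We use the following rule. Suppose $x$ has length at most $3\ell$, with $\|x\|_1\le C$ and $\|\hat x-x\|_*\le C\eta$. Let $f$ have bounded first and second derivatives on an interval containing zero and all the entries. Then

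$$\|f(\hat x)-f(x)\|_*\le C\eta.\tag{8}$$

Indeed, $f(\hat x_l)-f(x_l)=f'(0)(\hat x_l-x_l)+O(\eta|x_l|+\eta^2)$, and the remainders sum to $O(\eta)$.

Rule (8) handles $\hat\alpha$, the sum in $\hat r_0$, and the first term of $\psi_{lk}$. The remaining errors in $\hat r_0$ and $\hat\mu$ are $O(\eta)$ by Step 1 and (7).

For the second term of $\psi_{lk}$, let $e=\hat t-t$. Then

$$\hat t_{l+p}\hat t_p-t_{l+p}t_p=e_{l+p}\hat t_p+t_{l+p}e_p .$$

Multiply by $e^{il\omega}$ and sum over $l\in I$ and $p<k$. In the first term, fix $p$. In the second, fix $l+p$. Each inner sum is a Fourier sum of $e$ over an interval, so the total is at most

$$(\|\hat t\|_1+\|t\|_1)\|e\|_*\le C\eta .$$

The function $\log(1+x)-x$ has derivative at most $2|x|$ in modulus for $|x|\le1/2$. The nonlinear remainder therefore has $\|\cdot\|_1$ at most

$$C\eta\sum_{l,p}\big(|t_{l+p}t_p|+|\hat t_{l+p}\hat t_p|\big)\le C\eta .$$

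Thus $\|\hat\psi_{\cdot k}-\psi_{\cdot k}\|_*\le C\eta$ for every $k$. Applying (8) to the exponential and averaging over $k$ gives $\|\hat\Psi-\Psi\|_*\le C\eta$.

By (3) and (7), the sequences $\chi$ and $\Psi$ have bounded $\|\cdot\|_1$, and $1+\chi_l$ and $1+\Psi_l$ are bounded away from zero. Two more applications of (8) bound the error in $\hat r$. Finally, set $\hat\gamma_l=\hat r_l+i\hat\alpha_l$. ∎

### 3.4 The learning guarantee

**Theorem 4.** *Let $1\le\ell\le n$ and $0<\varepsilon,\delta\le1/4$. There is a nonadaptive protocol with*

$$M=O\big(n^2\ell\,\varepsilon^{-2}\log(\ell/\delta)\big)$$

*single-qubit measurements and polynomial processing time that returns an $\varepsilon$-accurate Gaussian model with probability at least $1-\delta$, in each of the following settings.*

- *(a) One trajectory. The bath is never reset, $\sum_{l\ge0}|\gamma_l|\le1$, and $\sum_{l>\ell}|\gamma_l|\le\delta/M$.*
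- *(b) Arbitrary memory. The bath is reset every $4n$ steps, $\ell=n$, and $\sum_{l<4n}|\gamma_l|\le1$. By (1), the last condition holds for every bath once $n\ge16\lambda^2T^2$.*

*Proof.* Apply Proposition 3 with $\eta=c\varepsilon/n$. Each segment has $4\ell$ steps, which gives the stated $M$. In setting (b), the segments are independent.

In setting (a), cut the trajectory into consecutive segments. Compare its $M\times M$ covariance with the block diagonal covariance that keeps only entries within a segment. The latter is positive semidefinite and describes independent segments.

The first $\ell$ outcomes of each segment are unused, so those qubits can be regarded as discarded. Every other step lies more than $\ell$ steps after all earlier segments. By the second part of Lemma 1, the two distributions of the data used differ in total variation by at most

$$\tfrac12M\sum_{l>\ell}|\gamma_l|\le\delta/2 .$$

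The conclusion of Proposition 3 therefore holds with probability at least $1-\delta$ in both settings.

Form the $n\times n$ Hermitian Toeplitz matrix $\hat\Gamma$ from the estimates, with zeros beyond lag $\ell$. In setting (a), the omitted tail is at most $\delta/M\le\eta$. In setting (b), nothing is omitted.

The norm of a Toeplitz matrix is at most the supremum of its Fourier series. Hence the triangular part of $\hat\Gamma-\Gamma$ has norm at most $C\eta$, and $\hat\Gamma\succeq-C\eta I$. Add the smallest nonnegative multiple of $I$ that makes $\hat\Gamma$ positive semidefinite. The triangular error remains at most $C\eta$, so Lemma 1 bounds every value error by $Cn\eta\le\varepsilon$. ∎

If correlations decay as $e^{-l/\tau}$ with $\tau\ge1$, the tail condition in (a) holds for $\ell=O(\tau\log(n\tau/\varepsilon\delta))$. If this exceeds $n$, apply the theorem with a longer horizon at the same step length. Setting (b) covers undamped modes, including the oscillator of [3] without truncation.

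## 4 Model-Based Controller

The model can be used to train a controller without further measurements. The task and the set of allowed policies may be chosen after the data are collected.

**Corollary 5.** *On the event of Theorem 4, the following holds for every task and every class of policies. A policy within $\varepsilon'$ of the optimum in the model is within $\varepsilon'+2\varepsilon$ of the true optimum in that class.*

*Proof.* Write $\hat V$ for model values and $\hat\pi$ for the chosen policy. For every $\pi$ in the class,

$$V_{\hat\pi}\ge\hat V_{\hat\pi}-\varepsilon\ge\hat V_\pi-\varepsilon'-\varepsilon\ge V_\pi-\varepsilon'-2\varepsilon.\qquad∎$$

This applies to an actor-critic agent or any other optimizer. The guarantee also extends to continuous drives such as the transverse field in [3]. We evaluate a drive in the model by replacing its action during each step with the unitary it generates, applied at the start of that step.

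**Corollary 6.** *Suppose the bath can be reset. Run setting (b) of Theorem 4 with*

$$n\ge\max\Big\{16\lambda^2T^2,\ \frac{\Omega T^2}{\varepsilon}\Big(\frac{|\omega_q|}2+\lambda+2\lambda^2T\Big)\Big\}.$$

*With probability at least $1-\delta$, the model predicts the value of every drive with $\|H_c(t)\|\le\Omega$ within $2\varepsilon$. A drive that is $\varepsilon'$-optimal in the model is then $(\varepsilon'+4\varepsilon)$-optimal in the true system.*

*Proof.* Purify the initial state. Under any controls on the qubit, the linear Heisenberg equations of the bath give

$$X_H(t)=X(t)+2\int_0^t\operatorname{Im}\mathcal C(t-s)\,Z(s)\,ds .$$

Every state $\phi$ reached by time $T$ therefore satisfies $\|X\phi\|\le\lambda+2\lambda^2T$.

Let $H_f=H-H_c$. Within one step, let $U_c(s)$ be the propagator of $H_c$ alone. The vector $e^{-iH_fs}U_c(s)\phi$ solves the true Schrödinger equation up to the residual $[H_c,e^{-iH_fs}]U_c(s)\phi$.

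Since $[H_c,H_f]=[H_c,\sigma_z]\otimes(\omega_q/2+X)$, Duhamel's formula bounds the norm of this residual by

$$2\Omega s\big(|\omega_q|/2+\lambda+2\lambda^2T\big).$$

Integrating over all $n$ steps bounds the final state error by $\Omega T\Delta t(|\omega_q|/2+\lambda+2\lambda^2T)\le\varepsilon$. Add the model error from Theorem 4 and argue as in Corollary 5. ∎

Given upper bounds on $\lambda$ and $|\omega_q|$, the number of measurements is thus polynomial in $\lambda T$, $\Omega T$, $|\omega_q|T$ and $1/\varepsilon$. This holds at every coupling strength and temperature.

## 5 Results and Discussion

### 5.1 Optimality

Call a protocol *stepwise* if, at every step, it prepares the qubit, lets it evolve, and makes a measurement with finitely many outcomes. It may use an ancilla within a step, but it keeps only classical data between steps. Preparations and measurements may depend on all earlier outcomes. Bath resets are allowed at times fixed in advance. This class contains our protocol and the sequences of rank-one projective measurements in [2, 3].

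A $\pi$-pulse sequence about the $x$ axis is described by signs $y\in\{\pm1\}^n$, which record the orientation of $\sigma_z$ during each step. For $\mu=0$ and real $\Gamma$, it preserves $|+\rangle$ with probability

$$V(y)=\tfrac12\big(1+e^{-y^{\mathsf T}\Gamma y/2}\big).\tag{9}$$

**Theorem 7.** *Let $40\le\ell\le n$, $0<\varepsilon\le1/500$ and $0<\delta\le1/4$. Consider all stationary Gaussian baths with $\sum_{l\ge0}|\gamma_l|\le1$ and $\gamma_l=0$ for $l>\ell$. Suppose a stepwise protocol uses $M$ steps.*

- *(i) If, for every such bath, it predicts all $\pi$-pulse sequences within $\varepsilon$ with probability at least $1-\delta$, then $M\ge c\,n^2\ell\,\varepsilon^{-2}\log(\ell/\delta)$.*
- *(ii) If, for every such bath, it returns a $\pi$-pulse sequence within $\varepsilon$ of the best one with probability at least $3/4$, then $M\ge c\,n^2\ell\,\varepsilon^{-2}$.*

We use baths with $\mu=0$ and real covariance. They act as classical Gaussian phase noise. For $0<\beta\le1/2$ and an integer $h\ge2$, let $T_\omega$ be the Toeplitz matrix with entries

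$$\nu_l=\frac{\beta}{nh}\Big(1-\frac{|l|}h\Big)_+\cos\omega l .$$

Its Fourier series is a sum of shifted Fejér kernels, so $0\preceq T_\omega\preceq(\beta/n)I$.

**Lemma 8.** *Let $\Gamma_0$ be any real stationary covariance. Let $P$ and $Q$ be the laws of the data of a stepwise protocol under the covariances*

$$\Gamma_0+I/n+T_\omega\qquad\text{and}\qquad\Gamma_0+(1/n+\nu_0)I,$$

*respectively. Then $\mathrm{KL}(P\|Q)\le CM\beta^2/(n^2h)$.*

*Proof.* By convexity of relative entropy, we may condition on the protocol's private randomness and on the noise component with covariance $\Gamma_0$. That component only rotates each measurement.

Given the past and the remaining phase $\phi$, outcome $b$ has probability $A_b+\operatorname{Re}(c_be^{i\phi})$. Positivity and normalization give $|c_b|\le A_b$, $\sum_bA_b=1$ and $\sum_bc_b=0$.

Average over the white noise of variance $1/n$, and put $\kappa=e^{-1/(2n)}$. As a function of the residual phase $\xi$, the probability becomes

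$$q_b(\xi)=A_b(1+f_b(\xi)),\qquad f_b(\xi)=\kappa(x_b\cos\xi+\tilde x_b\sin\xi),\qquad x_b^2+\tilde x_b^2\le1 .$$

We have $f_b^2+f_b'^2\le\kappa^2$ and $\sum_bA_bf_b=\sum_bA_bf_b'=0$. Therefore

$$\sum_b\frac{A_bf_b'^2}{1+f_b}\le\sum_bA_b(1-f_b)=1,\qquad \sum_b\frac{A_bf_b^2}{1+f_b}\le\frac1{1-\kappa}\le3n.\tag{10}$$

Fix a step $j$. Put $\kappa'=\kappa e^{-\nu_0/2}$ and $\zeta=e^{\nu_0/2}\,\mathbb E_P[e^{i\xi_j}\mid\text{past}]$. The next outcome has law

$$A_b\big(1+\kappa'(x_b\operatorname{Re}\zeta+\tilde x_b\operatorname{Im}\zeta)\big)\ \text{ under }P,\qquad A_b(1+\kappa'x_b)\ \text{ under }Q.$$

Bound their relative entropy by their chi-squared divergence. Applying (10) with $\kappa'$ at $\xi=0$ gives the bound

$$6n(\operatorname{Re}\zeta-1)^2+2(\operatorname{Im}\zeta)^2.\tag{11}$$

For $s<j$, let $\tau_s=\operatorname{Cov}(\xi_s,\xi_j)$. This equals $\nu_{j-s}$, or zero if a reset intervenes. The likelihood of a fixed past is the trigonometric polynomial $L(\xi)=\prod_{s<j}q_{b_s}(\xi_s)$. Checking on each exponential shows that the Gaussian average satisfies

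$$\mathbb E[e^{i\xi_j}L(\xi)]=e^{-\nu_0/2}\,\mathbb E[L(\xi+i\tau)].$$

It follows that $\zeta=\mathbb E_P[W_{j-1}\mid\text{past}]$, where

$$W_k=\prod_{s\le k}(1+D_s),\qquad D_s=\frac{f(\cosh\tau_s-1)+if'\sinh\tau_s}{1+f}.$$

Here $f$ and $f'$ are evaluated at the outcome and phase of step $s$.

Given $\xi$ and the earlier outcomes, $D_s$ has mean zero. By (10) and $|\tau_s|\le1/n$, its conditional second moments satisfy

$$\mathbb E(\operatorname{Re}D_s)^2\le3n\tau_s^4,\qquad \mathbb E|D_s|^2\le5\tau_s^2 .$$

Set $v=5\sum_s\tau_s^2\le5\beta^2/(n^2h)$. Orthogonality of martingale differences gives $\mathbb E|W_k-1|^2\le e^v-1\le Cv$. This bounds $\mathbb E(\operatorname{Im}\zeta)^2$.

For the real part, write

$$W_{j-1}-1=\sum_sD_s+\sum_sD_s(W_{s-1}-1).$$

The same orthogonality and Jensen's inequality give

$$\mathbb E(\operatorname{Re}\zeta-1)^2\le6n\sum_s\tau_s^4+Cv^2\le\frac{C\beta^4}{n^3h^3}+\frac{C\beta^4}{n^4h^2}.$$

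The expectation of (11) is therefore at most $C\beta^2/(n^2h)$. The chain rule for relative entropy completes the proof. ∎

*Proof of Theorem 7.* We use the standard reduction to hypothesis testing [17]. Set $\beta=250\varepsilon$. Every candidate bath below satisfies the hypotheses of the theorem and has $y^{\mathsf T}\Gamma y\le2$ for all $y$. By (9), a difference $x$ in this quadratic form changes the value by at least $x/(4e)$.

**(i)** Take $h=\ell$ and $q=\lfloor h/40\rfloor$. For $1\le i\le q$, put $\omega_i=20\pi i/h$. Define

$$\Gamma^{(0)}=(1/n+\nu_0)I,\qquad \Gamma^{(i)}=I/n+T_{\omega_i},\qquad \Delta_i(y)=y^{\mathsf T}(\Gamma^{(i)}-\Gamma^{(0)})y .$$

Fix $i\ge1$. Draw a uniform phase $\phi$, and then draw independent signs $y_j$ with means $\cos(\omega_ij+\phi)$. For $j\ne k$, we have $\mathbb E\,y_jy_k=\frac12\cos\omega_i(j-k)$. Hence, for $i'\ge1$,

$$\mathbb E\Delta_{i'}(y)=\frac\beta{2h}\Big[\frac{\Lambda(\omega_i-\omega_{i'})+\Lambda(\omega_i+\omega_{i'})}2-1\Big],$$

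where

$$\Lambda(\omega)=\sum_{|l|<h}\Big(1-\frac{|l|}n\Big)\Big(1-\frac{|l|}h\Big)\cos\omega l .$$

Since $h\le n$, we have $\Lambda(0)\ge2h/3$. The weights decrease from 1, so $\Lambda$ is a convex combination of Dirichlet kernels. Thus $|\Lambda(\omega)|\le\pi/|\omega|\le h/20$ for $20\pi/h\le|\omega|\le\pi$.

Using $h\ge40$, we obtain

$$\mathbb E\Delta_i\ge\frac{17\beta}{120},\qquad |\mathbb E\Delta_{i'}|\le\frac{3\beta}{80}\quad(i'\ne i).$$

The second bound also holds for $i'=0$, since $\Delta_0=0$. Any two of the $q+1$ baths therefore differ in value, on some sequence $y$, by at least $\beta/(40e)>2\varepsilon$.

Let $\mathcal E_i$ be the event that all predictions are within $\varepsilon$ for bath $i$. These events are disjoint, and $P_i(\mathcal E_i)\ge1-\delta$. Hence some $i\ge1$ has $P_0(\mathcal E_i)\le\delta/q$. Data processing gives

$$\mathrm{KL}(P_i\|P_0)\ge(1-\delta)\log(q/\delta)-\log2\ge c\log(\ell/\delta).$$

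Lemma 8 with $\Gamma_0=0$ proves (i).

**(ii)** Let $h$ be the largest even integer at most $\ell$. The odd lags cancel in $T_0+T_\pi$, so $T_0+T_\pi\preceq(\beta/n)I$. Put $\Gamma_0=(\beta/n)I-T_0-T_\pi$, and consider the two baths

$$\Gamma_0+\frac In+T_\pi=\frac{1+\beta}nI-T_0,\qquad \Gamma_0+\frac In+T_0=\frac{1+\beta}nI-T_\pi .$$

The constant sequence satisfies

$$y^{\mathsf T}T_0y=\frac\beta{nh}\Big(nh-\frac{h^2-1}3\Big)\ge\frac{2\beta}3,$$

and the alternating sequence gives the same value for $T_\pi$. On the other hand, every $y$ has $y^{\mathsf T}(T_0+T_\pi)y\le\beta$. Every sequence is therefore suboptimal by at least $\beta/(24e)>\varepsilon$ for one of the two baths.

The two success events are disjoint, so one has probability at most $1/2$ under the law $Q$ of Lemma 8. It has probability at least $3/4$ under its own bath. Pinsker's inequality gives $\mathrm{KL}\ge1/8$, and Lemma 8 proves (ii). ∎

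### 5.2 Discussion

In the parameter range of Theorem 7, the two theorems determine the measurement complexity of stepwise model learning up to an absolute constant:

$$M=\Theta\!\left(\frac{n^2\ell}{\varepsilon^2}\log\frac{\ell}{\delta}\right).$$

For unrestricted memory with resets, it is $\Theta(n^3\varepsilon^{-2}\log(n/\delta))$. No choice of effective reservoir, likelihood optimizer or adaptive measurement basis improves this worst-case rate. Part (ii) of Theorem 7 shows that a model-free agent with the same kind of data can save at most the logarithm, even for a single decoupling task.

The results have four limits.

- The bath is Gaussian and couples through a known axis of one qubit. Preparations and measurements are ideal and instantaneous. We do not cover the non-Gaussian memories of [2, 4] or the many-qubit systems of [5].
- Learning takes polynomial time, but we do not bound the time needed to optimize a policy. The guarantee is relative to the best allowed policy, whose fidelity may itself be low.
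- The polynomial bound for continuous drives in Corollary 6 is not claimed to be optimal.
- The lower bounds concern protocols that measure at every step. The optimal rate for learning experiments that keep the qubit coherent over many steps is not settled here.

## References

1. G. A. L. White, F. A. Pollock, L. C. L. Hollenberg, K. Modi and C. D. Hill. Non-Markovian quantum process tomography. *PRX Quantum* 3, 020344 (2022).
2. I. A. Luchnikov, S. V. Vintskevich, D. A. Grigoriev and S. N. Filippov. Machine learning non-Markovian quantum dynamics. *Phys. Rev. Lett.* 124, 140502 (2020).
3. T. Neema, S. Jha and T. Sahai. Non-Markovian quantum control via model maximum likelihood estimation and reinforcement learning. arXiv:2402.05084.
4. J. Lumbreras, R. C. Huang, Y. Hu, M. Fanizza and M. Gu. Reinforcement learning for quantum processes with memory. arXiv:2603.25138.
5. J. A. Montañà-López, A. Elben, J. Choi and R. Trivedi. Efficiently learning non-Markovian noise in many-body quantum simulators. arXiv:2511.16772.
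6. K. C. Young and K. B. Whaley. Qubits as spectrometers of dephasing noise. arXiv:1102.5115.
7. T. Fink and H. Bluhm. Noise spectroscopy using correlations of single-shot qubit readout. arXiv:1207.6881.
8. F. Wudarski, Y. Zhang, A. Korotkov, A. G. Petukhov and M. I. Dykman. Characterizing low-frequency qubit noise. arXiv:2207.01740.
9. P. Wang, C. Chen, X. Peng, J. Wrachtrup and R.-B. Liu. Characterization of arbitrary-order correlations in quantum baths by weak measurement. arXiv:1902.03606.
10. Y.-D. Jin, Z.-F. Ye and W.-L. Ma. Resource-efficient noise spectroscopy for generic quantum dephasing environments. arXiv:2601.18290.
11. Y. Wang and G. A. Paz-Silva. Broadband spectroscopy of quantum noise. arXiv:2402.10438.
12. G. Gutoski. On a measure of distance for quantum strategies. *J. Math. Phys.* 53, 032202 (2012).
13. R. P. Feynman and F. L. Vernon. The theory of a general quantum system interacting with a linear dissipative system. *Ann. Phys.* 24, 118 (1963).
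14. F. Mascherpa, A. Smirne, S. F. Huelga and M. B. Plenio. Open systems with error bounds: spin-boson model with spectral density variations. *Phys. Rev. Lett.* 118, 100401 (2017).
15. Z. Huang, Y. Zhu, G. Park and L. Lin. Unified error bounds for perturbations of non-Markovian open quantum systems in Gaussian environments. arXiv:2411.08741.
16. G. Lugosi and S. Mendelson. Mean estimation and regression under heavy-tailed distributions: a survey. *Found. Comput. Math.* 19, 1145 (2019).
17. A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer (2009).
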